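# Number of potential wells of a vertical pendulum driven by coil magnets: sharp bounds and exact current thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many stable rest positions a pendulum with a magnetic tip can have in the field of current-carrying coils. For two symmetrically placed coils, Nana, Polczyński, Woafo and Awrejcewicz inferred from series expansions and numerical examples that the signs of the currents decide between a bistable and a tristable potential. Under a geometric condition that all their configurations satisfy, we prove that the potential has at most three wells in the lower half of the swing, for every pair of currents. We find the exact number of wells for equal and for opposite currents. The sign rule fails: each of the four sign patterns allows one, two and three wells. We then consider $n$ coils with arbitrary angles and gaps. There are at most $n+1$ wells if the joint has no stiffness, or if the array is mirror symmetric with no coil directly above the pivot. In general there are at most $4n+3$ equilibria per revolution, and $4n+1$ can occur. For the experimentally fitted torque, the sharp bound $n+1$ holds on the whole real line when the joint is as stiff as the one measured.

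## 1 Introduction

Pendulums and beams that interact with magnets are standard examples of multistable mechanical systems. Their number of potential wells matters in applications such as energy harvesting, and it cannot be read off from the number of magnets. Moon and Holmes [1] studied a beam between two magnets, and Kim and Seok [2] reported up to five wells for a soft-magnetic tip facing two magnets.

Nana et al. [3] compared two descriptions of a pendulum above one coil, a magnetic charges model and a fitted Gaussian model. Polczyński and Awrejcewicz [4] recently used the second one to study phase-controlled excitation.

Nana, Polczyński, Woafo and Awrejcewicz [5] introduced the two-coil pendulum considered here. They classified its potential by the signs of the currents: bistable for two negative currents or for opposite signs, and tristable for two positive currents. The classification rests on truncated expansions and on root finding at selected currents, so it does not exclude further equilibria.

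On the mathematical side, Gabrielov, Novikov and Shapiro [6] conjectured that the potential of $n$ point charges has at most $2n-1$ critical points along a straight line. Duan [7] and Oliveira [8] proved this in 2026. The pendulum problem differs in that the path is a circle and the potential also contains gravity and a non-periodic elastic term.

The aim of this work is to replace the sign rule by theorems valid for all currents. The argument of Section 4.1 follows Oliveira's method, a duality with an auxiliary planar potential followed by a degree count. The weight that adapts it to a circle and the treatment of gravity and stiffness are new here.

Section 2 recalls the models. Section 3 treats the equilibria, their stability and the shapes of the potential for two coils. Section 4 deals with $n$ coils, and Section 5 contains concluding remarks.

## 2 Physical and mathematical models

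### 2.1 Physical model

A pendulum of length $\ell$ carries a magnet at its tip and makes an angle $\theta$ with the downward vertical. Gravity exerts a restoring torque $\gamma\sin\theta$ with $\gamma>0$, and the joint has stiffness $C\ge0$. Two coils lie at the angles $\pm\alpha$, at distance $r$ from the path of the magnet. They carry constant currents $I_1$ and $I_2$, and a positive current repels the magnet.

### 2.2 Mathematical modeling

The magnetic charges model of [5] is

$$J\ddot\theta+\beta\dot\theta+\Gamma_s(\dot\theta)+F(\theta)=0,\qquad F=U'=g(\theta)-q_1f(\theta-\alpha)-q_2f(\theta+\alpha),\tag{1}$$

where

$$g(\theta)=C\theta+\gamma\sin\theta,\qquad f(x)=\frac{\sin x}{D^{3/2}},\qquad D=c-\cos x,\qquad c=1+\varepsilon .$$

Here $\varepsilon=r^2/(2\ell(\ell+r))$, and $q_j=\sigma I_j$ with a constant $\sigma>0$. The damping satisfies $\beta>0$, and the Stribeck torque $\Gamma_s$ has the sign of $\dot\theta$. In the fitted model, $\sigma f(x)$ is replaced by $(2a/b)\,x\exp(-x^2/b)$.

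Throughout Section 3 we assume

$$0<\alpha\le\pi/4,\qquad 12\,\varepsilon\le1-\cos\alpha.\tag{H}$$

In [5], $\varepsilon=0.003205$ and $\alpha\in\{\pi/10,\pi/8,\pi/6\}$, so (H) holds.

Let $\Theta=[-\pi/2,\pi/2]$. A *barrier* is an interior point at which $F$ changes sign from $+$ to $-$. A *well* is a local minimum of $U$ on $\Theta$, possibly an endpoint. Since $F$ is analytic, the number of wells is one more than the number of barriers. The reflection $F(\theta)\mapsto-F(-\theta)$ exchanges the two currents and maps barriers to barriers.

## 3 States of the two-coil system under constant currents

### 3.1 Properties of the coil torque

Put $\delta=c^2-1$, $\eta=\delta/c^2$, $\xi=cD/\delta$ and $d=D/c=\eta\xi$. On $0<x<\pi$ the variable $\xi$ increases, $0<d<2$, and

$$\sin^2x=\delta\big((2-d)\xi-1\big),\qquad(\log D)''=\frac{1-\xi}{\eta\xi^2}.\tag{2}$$

Condition (H) gives $\varepsilon<1/40$ and $\eta<1/20$. Since $\xi\ge D/(2\varepsilon)$ and $1-\cos2\alpha\ge(2+\sqrt2)(1-\cos\alpha)$, it also gives

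$$\xi(\alpha)\ge13/2,\qquad\xi(2\alpha)>20.$$

Define $k=-f'$, $m=f''+f$ and $h=k''+k=-m'$. Differentiation yields

$$\begin{aligned}
k&=\tfrac{\delta}{2}D^{-5/2}E_0,&E_0&=(4-d)\xi-3,\\
k'&=-\tfrac{\delta}{4}D^{-7/2}E_1\sin x,&E_1&=(12-d)\xi-15,\\
k''&=\tfrac{\delta^2}{8}D^{-9/2}E_2,&E_2&=(96-40d+d^2)\xi^2-(240-78d)\xi+105,\\
k'''&=-\tfrac{\delta^2}{16}D^{-11/2}E_3\sin x,&E_3&=(480-120d+d^2)\xi^2-(1680-390d)\xi+945,\\
m&=\tfrac{3\delta}{4}D^{-7/2}E_m\sin x,&E_m&=(4+d)\xi-5,\\
h&=\tfrac{3\delta^2}{8}D^{-9/2}E_h,&E_h&=(32-8d-d^2)\xi^2-(80-22d)\xi+35.
\end{aligned}$$

**Lemma 1.** *The following statements hold for $0<x<\pi$.*

*(a) The function $k$ changes sign once, from $-$ to $+$, at a point $x_0\le\alpha/3$ with $3/4<\xi(x_0)<4/5$. Moreover:*

- *$k'>0$ for $x\le x_0$, and $k'<0$ for $\xi\ge3/2$;*
- *$k''>0$ for $\xi\ge2$;*
- *$k'''>0$ for $3/4\le\xi\le2$, and $k'''<0$ for $\alpha\le x\le\pi/2$;*
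- *$m<0$ for $\xi\le6/5$, and $m>0$ for $\xi\ge5/4$;*
- *$h<0$ for $3/4\le\xi\le9/5$.*

*(b) $|k'|>k$ for $\alpha\le x\le\pi/2$.*

*(c) $(\log|k|)''\le-25/(32\eta)$ for $x<x_0$, and $(\log k)''\ge-9/(13\eta)$ for $x\ge\alpha$.*

*(d) Let $\alpha<\theta\le\pi/2$, $y=\theta-\alpha$ and $z=\theta+\alpha$. If $\xi(y)\ge6/5$, then $k/f$ is larger at $y$ than at $z$. If $\xi(y)\ge9/5$, the same is true of $m/f$ and $m/k$.*

*Proof.* (a) The function $E_0=4\xi-3-\eta\xi^2$ is concave in $\xi$. It is negative for $\xi\le3/4$, and positive at $\xi=4/5$ and at $x=\pi$. Since $D\le2\varepsilon\xi$,
$$1-\cos x_0\le0.6\,\varepsilon\le(1-\cos\alpha)/9\le1-\cos(\alpha/3).$$
The signs of $k'$ and $m$ are immediate from $E_1$ and $E_m$.

For $\xi\ge2$ and $d\le1$ we have $E_2\ge56\xi^2-162\xi+105>0$. If $d>1$, then $\xi>20$ and $E_2\ge20\xi^2-240\xi>0$. For $\alpha\le x\le\pi/2$ we have $d\le1$, so $E_3\ge360\xi^2-1680\xi>0$. Finally, $d\xi\le\xi^2/20$ gives
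$$E_3\le500\xi^2-1680\xi+945,\qquad E_h\le33.1\xi^2-80\xi+35.$$
These convex bounds are negative at both ends of $[3/4,2]$ and of $[3/4,9/5]$, respectively.

(b) For $x\ge\alpha$,
$$\frac{|k'|}{k}=\frac{\sin x}{2D}\,\frac{E_1}{E_0},\qquad\frac52\le\frac{E_1}{E_0}\le\frac{12-d}{4-d}.$$
By (2), $\sin x/D$ decreases for $\xi\ge1$, so it is at least $1/c$ on $[\alpha,\pi/2]$. Hence $|k'|/k\ge5/(4c)>1$.

(c) For $x<x_0\le\pi/12$ we have $\delta|E_0|''=(2d-4)c\cos x+2\sin^2x<0$. Thus $\log|E_0|$ is concave, and
$$(\log|k|)''\le-\frac{5(1-\xi)}{2\eta\xi^2}\le-\frac{25}{32\eta}.$$
For $x\ge\alpha$ we have $k''>0$, so $(\log k)''\ge-(k'/k)^2$. By (2) and the formula in (b),
$$\Big(\frac{k'}{k}\Big)^2\le\frac{(2-d)(12-d)^2}{4(4-d)^2\,\eta\xi}\le\frac{9}{2\eta\xi}\le\frac{9}{13\eta},$$
where we used $(2-d)/(4-d)^2\le1/8$.

(d) Subscripts denote values at $y$ and $z$. Note that $\xi_z>20$ and $d_z<7/4$. From $m/f=\frac34\big(1+(4\xi-5)/(\eta\xi^2)\big)$ we obtain

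$$\Big(\frac mf\Big)_y-\Big(\frac mf\Big)_z=\frac{3}{4\eta}\Big(\frac1{\xi_y}-\frac1{\xi_z}\Big)\Big(4-\frac5{\xi_y}-\frac5{\xi_z}\Big).\tag{3}$$

This is positive when $\xi_y\ge9/5$, which settles $m/f$.

Next let $W(\theta)=k_yf_z-k_zf_y$. Then $W'=f_ym_z-f_zm_y$, and by (3) $W'$ can change sign only from $+$ to $-$. It therefore suffices to check $W>0$ at $\xi_y=6/5$ and at $\theta=\pi/2$. We have
$$\frac kf=\frac{c\,(4-d-3/\xi)}{2\sin x}=\frac{1}{2\sqrt\eta}\,\frac{4-d-3/\xi}{\sqrt{(2-d)\xi-1}}.$$
At $\xi=6/5$ the last fraction is at least $1.44/\sqrt{1.4}>6/5$. At $z$ it is at most $(4-d)/\sqrt{39-20d}$, which is below $6/5$ for $0\le d\le7/4$. At $\theta=\pi/2$ we have $\sin y=\sin z$, so $W$ has the sign of $(d_z-d_y)\big(1-3\eta/(d_yd_z)\big)$. This is positive because $d_yd_z=1-\sin^2\alpha/c^2\ge1/2$.

It remains to treat
$$\frac mk=\frac{3\Lambda}{2\sqrt\eta},\qquad\Lambda=\frac{\sqrt{(2-d)\xi-1}}{\xi}\,\frac{E_m}{E_0}.$$
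The derivative $(m/k)'=-(hk+mk')/k^2$ has the sign opposite to $E_hE_0-((2-d)\xi-1)E_mE_1$. With $\xi=4+t$, this expression equals
$$(32-32d+14d^2)t^3+(256-284d+138d^2)t^2+(622-772d+432d^2)t+(410-592d+416d^2).$$
Each coefficient is a quadratic with negative discriminant, and is therefore positive. So $\Lambda$ decreases for $\xi\ge4$, which settles the case $\xi_y\ge4$.

At $\xi=20$ we have $d\le1$ and $3.85-d\ge2\sqrt{1.9(1.95-d)}$. Consequently
$$\Lambda_z<\frac{\sqrt{39-20d}\,(3.75+d)}{20\,(3.85-d)}<0.386.$$
For $9/5\le\xi\le4$ we have $d\le1/5$, so
$$\Lambda\ge\frac{\sqrt{1.8\xi-1}}{\xi}\cdot\frac{4\xi-5}{4\xi-3}.$$
The first factor decreases and the second increases. Splitting the range at $\xi=5/2$ gives $\Lambda\ge\min\{0.748\cdot0.523,\ 0.622\cdot0.714\}>0.39$. ∎

### 3.2 Equilibrium points

**Theorem 1.** *Assume (H). For all $C\ge0$, $\gamma>0$ and all real $q_1,q_2$, the potential has at most two barriers in $\Theta$, and hence at most three wells.*

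*Proof.* We use two elementary facts.

- Between two barriers, $F$ is positive somewhere, and $F'$ takes the signs $-,+,-$ in this order.
- **(S)** If $\phi''+\phi>0$ on an interval shorter than $\pi$, and $\phi\le0$ at two points, then $\phi<0$ between them. Indeed, with $\theta_c$ the midpoint, $\phi/\cos(\theta-\theta_c)$ is a strictly convex function of $\tan(\theta-\theta_c)$.

For $\theta\ge0$ write $y=|\theta-\alpha|$ and $z=\theta+\alpha$.

**(i) Both currents nonnegative.** Here $F'=g'+q_1k(\theta-\alpha)+q_2k(\theta+\alpha)$, so barriers can lie only in the two intervals $|\theta\mp\alpha|<x_0$. In the one around $\alpha$, the inequality $F'<0$ means
$$q_1>\frac{g'(\theta)}{|k(\theta-\alpha)|}+q_2\frac{k(z)}{|k(\theta-\alpha)|}.$$
On this interval $z>\alpha$ and $\theta\le\pi/3$, so $(\log g')''\ge-1/\cos^2\theta\ge-4$. By Lemma 1(c), both quotients are log-convex and hence convex. Thus $\{F'<0\}$ is connected there, and the interval contains at most one barrier. The same holds around $-\alpha$.

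**(ii) Both currents nonpositive.** Put $p_j=-q_j$. For $|\theta|\ge\alpha$, $F$ has the sign of $\theta$. Three barriers would therefore make $F'$ take the signs $-,+,-,+,-$ in $(-\alpha,\alpha)$. On $[0,\alpha]$,
$$\begin{aligned}
F'&=g'-p_1k(y)-p_2k(z),&F''&=-\gamma\sin\theta+p_1k'(y)-p_2k'(z),\\
F'''&=-\gamma\cos\theta-p_1k''(y)-p_2k''(z),&F''''&=\gamma\sin\theta+p_1k'''(y)-p_2k'''(z).
\end{aligned}$$

At a zero of $F'$ with $y\le x_0$ we have $p_2k(z)\ge\gamma\cos\theta$. Lemma 1(b) then gives $F''>\gamma(\cos\theta-\sin\theta)\ge0$. So if $F'<0$ at some point of $[\alpha-x_0,\alpha]$, it is negative from $\alpha-x_0$ up to that point. Together with its mirror image, this shows that the five signs already occur in $M=[-\alpha+x_0,\alpha-x_0]$. By the mean value theorem, $F'''$ then takes the signs $-,+,-$ in $M$.

On $[0,\alpha-x_0]$, however, Lemma 1(a) gives $F'''<0$ where $\xi(y)\ge2$, and $F''''>0$ on the remainder. By reflection, $\{F'''<0\}\cap M$ is an interval, which is a contradiction.

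For currents of opposite signs, $F(0)=(q_1-q_2)f(\alpha)\ne0$. By reflection, it suffices to show that $(0,\pi/2)$ contains at most one barrier in each of the next two cases.

**(iii) $q_1=q>0$ and $q_2=-p<0$.** Here $F>0$ on $[0,\alpha]$, and $F=g-qf(y)+pf(z)$ beyond $\alpha$. At a zero with $\xi(y)\ge6/5$ we have $qf(y)>pf(z)$. Lemma 1(d) then gives $F'=g'+qk(y)-pk(z)>0$, so the zero is not a barrier. Where $\theta>\alpha$ and $\xi(y)\le6/5$,
$$F''+F=C\theta-qm(y)+pm(z)>0.$$
By (S), this range contains at most one barrier.

**(iv) $q_1=-p<0$ and $q_2=q>0$.** Write $F=B+pf(\theta-\alpha)$, where $B=g-qf(z)$ increases on $[0,\pi/2]$. If $B(\alpha)\ge0$, then $F>0$ beyond $\alpha$. If $B(\alpha)\le0$, then $F<0$ on $[0,\alpha)$. Also $F'=g'+qk(z)-pk(y)>0$ for $y\le x_0$. All barriers therefore lie on one side of $\alpha$ and have $y>x_0$.

Consider first $0<\theta<\alpha$. Where $\xi(y)\ge9/5$,
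$$F''=-\gamma\sin\theta+qk'(z)+pk'(y)<0.$$
Where $y\ge x_0$ and $\xi(y)\le9/5$,
$$F'''+F'=C+qh(z)-ph(y)>0.$$
Applying (S) to $F'$ in the second range, we conclude that

$$\{F'<0\}\cap(0,\alpha)\ \text{ is an interval or is empty}.\tag{4}$$

Hence $(0,\alpha)$ contains at most one barrier.

For $\theta>\alpha$ put $G=\sin^2\theta\,(F/\sin\theta)'$. Two barriers would make $G$ take the signs $-,+,-$ in the range $y>x_0$. With $N(x)=k(x)\sin\theta+f(x)\cos\theta$,
$$G=C(\sin\theta-\theta\cos\theta)+qN(z)-pN(y),\qquad\frac{G'}{\sin\theta}=C\theta+pm(y)-qm(z).$$

Where $y\ge x_0$ and $\xi(y)\le9/5$, the derivative of $G'/\sin\theta$ is $C+qh(z)-ph(y)>0$. So $G'$ can change sign there only from $-$ to $+$.

At a zero of $G$ with $\xi(y)\ge9/5$ we have $pN(y)\ge qN(z)$. Lemma 1(d) gives $N(y)/m(y)<N(z)/m(z)$. Hence $pm(y)>qm(z)$, and $G'>0$ at that zero.

Thus $G$ stays positive once it has passed from negative to positive values, and there is at most one barrier. ∎

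### 3.3 Stability of the equilibrium points

The energy $J\dot\theta^2/2+U$ has derivative $-\beta\dot\theta^2-\dot\theta\,\Gamma_s(\dot\theta)$, which is negative unless $\dot\theta=0$. For $C>0$ the energy is coercive and the equilibria are isolated. By LaSalle's principle, every motion tends to an equilibrium. The local minima of $U$ are asymptotically stable. Every other equilibrium is unstable, since arbitrarily close to it there are states of lower energy.

Restricting attention to $\Theta$ loses nothing within one revolution when

$$(|q_1|+|q_2|)\,f(\pi/2-\alpha)<\min\{\gamma+C\pi/2,\ C\pi\}.\tag{5}$$

Indeed, $g$ is concave on $[0,\pi]$ and $f$ decreases on $[x_0,\pi]$, so (5) forces $F$ to have the sign of $\theta$ for $\pi/2\le|\theta|\le\pi$. The wells are then exactly the stable rest positions in $[-\pi,\pi]$.

### 3.4 Shapes of the potential

On $(0,\pi/2]$ define
$$R=\frac{f(\theta+\alpha)+f(\theta-\alpha)}{g(\theta)},\qquad T=\frac{f(\theta+\alpha)-f(\theta-\alpha)}{g(\theta)},$$
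and put
$$q_P=\frac{C+\gamma}{2k(\alpha)},\qquad q_-=-\frac1{\min R},\qquad q_+=\frac1{\max R},\qquad s_0=-\frac1{\min T}.$$

**Theorem 2.** *Assume (H).*

*(a) We have $0<q_-<q_P$ and $q_+>0$. For equal currents $q_1=q_2=q$, the number of wells is as follows.*

| $q\le-q_P$ | $-q_P<q<-q_-$ | $-q_-\le q\le q_+$ | $q>q_+$ |
|:-:|:-:|:-:|:-:|
| 2 | 3 | 1 | 3 |

*(b) The set where $T>0$ and $T'>0$ is empty or is an interval $(\theta_1,\theta_2)$. Put $s_1=1/T(\theta_2)$ and $s_2=1/T(\theta_1)$. For opposite currents with $|q_1|=|q_2|=s$, the number of wells is*
$$1+\mathbf 1_{\{s>s_0\}}+\mathbf 1_{\{s_1<s<s_2\}},$$
*where the last term is absent if the set is empty.*

*(c) Each of the four open quadrants of the $(q_1,q_2)$-plane contains currents with exactly one, exactly two and exactly three wells.*

*Proof.* (a) The function $F$ is odd and equals $g\,(1-qR)$ for $\theta>0$. We have $R(\alpha)>0$ and
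$$R(\theta)=-\frac1{q_P}\Big[1+\Big(\frac{k''(\alpha)}{k(\alpha)}+\frac{\gamma}{C+\gamma}\Big)\frac{\theta^2}{6}+O(\theta^4)\Big].$$
Since $k''(\alpha)>0$, it follows that $0<q_-<q_P$.

For $-q_-\le q\le q_+$ we have $F\ge0$ on $(0,\pi/2]$, so there is no barrier. For $q>q_+$ and for $-q_P<q<-q_-$, $F$ is positive just to the right of $0$ and negative further on. This gives a symmetric pair of barriers, and Theorem 1 excludes others. For $q\le-q_P$ the origin is a barrier. Any others would come in pairs, which Theorem 1 excludes.

(b) After reflection if necessary, $F=g\,(1+sT)$ on the side of the repelling coil and $F=g\,(1-sT)$ on the side of the attracting coil. As $T(0^+)=+\infty$, step (iii) shows that the first side has one barrier if $s>s_0$ and none otherwise. The second side has a barrier exactly where $T$ crosses $1/s$ upwards.

Let $A=gT$. Then $A'<0$ for $|\theta-\alpha|\le x_0$, and $A<0$ for $\theta>\alpha+x_0$. So $T$ can be positive and increasing only in $(0,\alpha)$, where $A>0$. On that interval put $\phi=A'/g'$.

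By (4), the set $\{\phi>1/s\}$ is connected for every $s>0$. Hence $\{\phi>0\}$ is an interval on which $\phi$ first increases and then decreases. The same holds for $g\phi-A$, whose derivative is $g\phi'$. Now $T'$ has the sign of $g\phi-A$, and $T'>0$ forces $\phi>0$. Therefore $\{T'>0\}\cap(0,\alpha)$ is connected, which proves (b).

(c) Sufficiently small currents of any signs give one well. Part (a) supplies all three counts for two negative currents, and three wells for two positive currents.

For $q_2=0$ and large $q_1>0$, step (i) and $F(\alpha)>0>F(\alpha+x_0)$ give exactly one barrier. For all but finitely many such $q_1$, the zeros of $F$ in $\Theta$ are simple and interior. The count then persists for small $q_2$ of either sign. With reflection, this gives two wells in the three remaining quadrants.

Finally, let $\theta_*>\alpha$ satisfy $\xi(\theta_*-\alpha)=6/5$. On $[\theta_*,\pi/2]$ the ratio $f(y)/f(z)$ exceeds $1$, and it decreases by Lemma 1(d). Choose $q/p$ strictly between its two end values. Then $pf(y)-qf(z)$ is positive at $\theta_*$ and negative at $\pi/2$. Also $pf(z)-qf(y)$ is positive at $\alpha$ and negative at $\theta_*$. A large multiple of $(q_1,q_2)=(-p,q)$ therefore has a barrier on each side, and hence three wells. ∎

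**The parameters of [5].** Take $\alpha=\pi/6$, $C=0.01742$ and $\gamma=0.058$ in SI units. Direct evaluation of the formulas gives $k(\alpha)=36.76$ and the following values.

| $\theta$ | $g(\theta)$ | $f(\theta-\alpha)$ | $f(\theta+\alpha)$ |
|:-:|:-:|:-:|:-:|
| $0.2$ | 0.01501 | −24.58 | 5.179 |
| $\alpha-0.06$ | 0.03401 | −169.4 | 2.744 |
| $\alpha+0.05$ | 0.04147 | 168.1 | 2.199 |

In units of $10^{-4}$ N m, it follows that
$$q_P=10.26,\quad q_-<2.05,\quad q_+<2.45,\quad s_0<2.51,\quad s_1<2.0,\quad s_2>5.0 .$$

The constant $\sigma$ is not listed in [5]. The data of [3, Table 1] give $\sigma\approx1.61\cdot10^{-3}$ N m/A, and then (5) holds for all currents up to 5 A. With this value:

- Equal negative currents are tristable for $0.13\le|I|\le0.63$ A. The central well disappears near $0.64$ A, which explains the two wells found in [5] at $-1$ A.
- For $0.16\le|I_1|=|I_2|\le0.30$ A, all four sign patterns are tristable.

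## 4 States of the system with $n$ coils

### 4.1 Magnetic charges model

We now drop (H). Let
$$F(\theta)=g(\theta)-\sum_{j=1}^nq_jf_j(\theta),\qquad f_j(\theta)=\frac{\sin(\theta-\alpha_j)}{(1+\varepsilon_j-\cos(\theta-\alpha_j))^{3/2}},$$
with arbitrary real $q_j,\alpha_j$ and arbitrary $\varepsilon_j>0$. In this section a well is any local minimum of $U$.

**Theorem 3.**

*(a) If $C=0$, there are at most $2n+2$ equilibria per revolution, and hence at most $n+1$ wells.*

*(b) Suppose that the array, including its gaps and currents, is symmetric about the vertical and has no coil at the angle $\pi$. Then, for every $C\ge0$, there are at most $2n+1$ equilibria in $(-\pi,\pi)$, and hence at most $n+1$ wells.*

*(c) In all cases there are at most $4n+3$ equilibria in $(-\pi,\pi)$.*

*The bounds in (a) and (b) are attained. For every $C>0$, some array has at least $4n+1$ equilibria in $(-\pi,\pi)$.*

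We first introduce the auxiliary potential. Write $\zeta=X+iY=\rho e^{i\varphi}$ and $K(\zeta,\theta)=|\zeta-e^{i\theta}|^{-1}$. Direct differentiation gives

$$\operatorname{div}\big((1-\rho^2)\nabla K\big)=K.\tag{6}$$

The complete elliptic integral
$$w(\rho)=\int_0^{\pi/2}(\cos^2\tau+\rho^2\sin^2\tau)^{-1/2}\,d\tau$$
satisfies Legendre's equation $(\rho(1-\rho^2)w')'=\rho w$, so it is a positive radial solution of (6). It also satisfies $w(1/\rho)=\rho w(\rho)$. As $\rho\to0$, we have $w\sim\log(1/\rho)$ and $\rho w'\to-1$.

For $N$ distinct points $e^{i\theta_\nu}$ and real weights $\mu_\nu$, not all zero, put
$$\Psi=\sum_\nu\mu_\nu K(\cdot,\theta_\nu),\qquad u=\Psi/w.$$

**Lemma 2.** *Suppose that $\Psi$ vanishes at the origin to order $l_0\ge1$. At each critical point $\zeta$ of $u$ with $0<|\zeta|<1$, let $l(\zeta)\ge2$ be the order of vanishing of $u-u(\zeta)$. Then*
$$(l_0-1)+\sum_\zeta\big(l(\zeta)-1\big)\le\frac N2-1.$$

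*Proof.* We may assume that all weights are nonzero. The function $u$ is nonconstant, invariant under $\zeta\mapsto1/\bar\zeta$, and real analytic away from $0$, $\infty$ and the $N$ poles. It solves
$$\operatorname{div}\big((1-\rho^2)w^2\nabla u\big)=0.$$

At a critical point, let $P$ be the leading nonconstant Taylor term, of degree $l\ge2$. Off the unit circle, $P$ is harmonic. On the unit circle, use the coordinates $\varphi$ and $s=\log\rho$. Then $P$ is even in $s$ and satisfies $P_{\varphi\varphi}+P_{ss}+P_s/s=0$. It is thus an axisymmetric solid harmonic, whose angular part is the Legendre polynomial of degree $l$. In both cases $P$ has exactly $2l$ nodal rays, all simple. The critical point is therefore isolated, and $\nabla u$ has index $1-l<0$ there.

Near each pole, $\nabla u$ is asymptotically radial and has index $+1$. At the origin, the leading term $P$ of $\Psi$ is harmonic by (6). Since $\rho w'/w\to0$, we have $w\nabla u=\nabla P+o(\rho^{l_0-1})$, so the index is $1-l_0$. By inversion, the same holds at infinity.

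The Poincaré–Hopf theorem on the sphere now gives
$$2\le N+2(1-l_0)+2\sum_\zeta\big(1-l(\zeta)\big).\qquad∎$$

The stiffness is handled by the identity

$$\theta=\int_0^1\frac{(1-t^2)\,w(t)\sin\theta}{(1+t^2+2t\cos\theta)^{3/2}}\,dt,\qquad|\theta|<\pi.\tag{7}$$

To prove it, note that the integrand is $(1-t^2)wK_\theta/t$, with $K=K(-t,\theta)$. In polar coordinates, (6) reads $(1-t^2)K_{\theta\theta}/t=tK-(t(1-t^2)K_t)_t$. By Legendre's equation, the $\theta$-derivative of the integral is therefore
$$\big[t(1-t^2)(Kw'-wK_t)\big]_0^1=1.$$
Both sides of (7) vanish at $\theta=0$, so the identity follows.

*Proof of Theorem 3.* Merge coils with equal angle and gap. Put $\zeta_j=\rho_je^{i\alpha_j}$, where $0<\rho_j<1$ and $(1+\rho_j^2)/(2\rho_j)=1+\varepsilon_j$. Since $w$ is radial, $u_\varphi(\zeta_j)$ and $u_{\varphi\varphi}(\zeta_j)$ are nonzero multiples of $\sum_\nu\mu_\nu f_j(\theta_\nu)$ and $\sum_\nu\mu_\nu f_j'(\theta_\nu)$, respectively. Moreover,
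$$\Psi(0)=\sum\mu_\nu,\qquad\Psi_X(0)=\sum\mu_\nu\cos\theta_\nu,\qquad\Psi_Y(0)=\sum\mu_\nu\sin\theta_\nu.$$

(a) Suppose that $F$ has $N=2n+3$ zeros $\theta_\nu$ on the circle. Choose weights, not all zero, that satisfy the $2n+2$ linear conditions $\Psi(0)=\Psi_X(0)=0$ and $\nabla u(\zeta_j)=0$. The relation $\sum\mu_\nu F(\theta_\nu)=0$ then gives $\Psi_Y(0)=0$, so $l_0\ge2$. Lemma 2 yields $n+1\le n+\frac12$, a contradiction.

(b) The function $F$ is odd. Suppose that it has $n+1$ zeros in $(0,\pi)$. Place weights at these zeros and opposite weights at their mirror images. Then $N=2n+2$ and $\Psi$ is odd in $Y$. The equations $\nabla u(\zeta_j)=0$ amount to $n$ conditions: two for each mirror pair and one for each coil on the axis. They therefore have a nonzero solution.

The $n$ points $\zeta_j$ exhaust the bound of Lemma 2. So $l_0=1$, and $u$ has no other critical point in the punctured disk. As $\Psi$ vanishes on the real axis, $\Psi_Y(-t)$ is nonzero, and hence of one sign, for $0\le t<1$. By (7),
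$$\sum\mu_\nu g(\theta_\nu)=\gamma\Psi_Y(0)+C\int_0^1(1-t^2)\,w(t)\,\Psi_Y(-t)\,dt\ne0.$$
But the left side equals $\sum_jq_j\sum_\nu\mu_\nu f_j(\theta_\nu)=0$, a contradiction.

(c) The derivative $F'$ is periodic. Suppose that it has $N=4n+3$ zeros on the circle. Impose the $4n+2$ conditions $\Psi(0)=\Psi_Y(0)=0$ and $u_\rho=u_\varphi=u_{\rho\varphi}=u_{\varphi\varphi}=0$ at every $\zeta_j$. The equation for $u$ gives $u_{\rho\rho}(\zeta_j)=0$, so $l(\zeta_j)\ge3$. The relation $\sum\mu_\nu F'(\theta_\nu)=0$ gives $\Psi_X(0)=0$, so $l_0\ge2$. Lemma 2 yields $2n+1\le2n+\frac12$, a contradiction. Thus $F'$ has at most $4n+2$ zeros per period, and Rolle's theorem proves (c).

*Sharpness.* Fix distinct angles in $(-\pi,\pi)\setminus\{0\}$ and take $\varepsilon_j=\varepsilon$, $|q_j|=\sqrt\varepsilon$. As $\varepsilon\to0$, each coil's torque tends to zero away from the coil, while its positive and negative peaks become infinite. Each coil therefore adds two sign changes to $g$, whatever the sign of its current. A repelling coil at the angle $0$ does the same. This attains the bounds in (a) and (b).

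Finally, let $C>0$. By (7), $g(\theta)/\sin\theta$ is the integral of $(1+t^2+2t\cos\theta)^{-3/2}$ against a positive measure on $[0,1]$ with infinite support. Fix $2n$ distinct angles in $(0,\pi)$. The corresponding $2n$ functions of $t$ form a Chebyshev system, because the constant and the powers $(\chi+x)^{-3/2}$, with distinct $\chi\ge1$, form one in $x\in(-1,1)$.

For a Chebyshev system of $2n$ functions, such a measure has an exact quadrature rule with $n$ interior nodes and positive weights [9, Ch. II]. Each node $t_j$ represents an attracting coil at the angle $\pi$ with $\rho_j=t_j$. For this array, $F$ vanishes at $0$, at the $2n$ chosen angles and at their mirror images. ∎

### 4.2 Experimentally fitted model

Now let
$$F(\theta)=g(\theta)-\frac{2a}{b}\sum_{j=1}^nI_j(\theta-\alpha_j)\exp\big(-(\theta-\alpha_j)^2/b\big).$$

We use the classical theorem that convolution with a Gaussian does not increase the number of sign changes of a piecewise continuous function of polynomial growth [10]. Silverman [11] used this property to count the modes of Gaussian mixtures.

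**Theorem 4.** *If $C\ge0.22\,\gamma e^{b/4}$, then $U$ has at most $n+1$ wells on the whole real line, for all currents and all coil angles. The bound is attained.*

*Proof.* Let $G_b(x)=(\pi b)^{-1/2}e^{-x^2/b}$ and $\tilde g=C\theta+\gamma e^{b/4}\sin\theta$. Then $g=G_b*\tilde g$. Since $\sin\theta/\theta>-0.22$, the function $\tilde g$ has the sign of $\theta$. Moreover,
$$F=G_b*\Big(\tilde g+a\sqrt{\pi b}\,\sum_jI_j\,\delta'_{\alpha_j}\Big),$$
where $\delta'_{\alpha_j}$ is the derivative of the Dirac mass at $\alpha_j$.

On a short interval around each $\alpha_j$, replace $\tilde g$ by a step function with one sign change that approximates the corresponding multiple of $\delta'_{\alpha_j}$. Each replacement adds at most two sign changes. The convolutions thus have at most $2n+1$ sign changes, and so does their pointwise limit $F$. Hence $U$ has at most $n+1$ local minima.

For fixed distinct nonzero angles, fixed nonzero currents and $b\to0$, each coil adds two sign changes to $g$. So the bound is attained. ∎

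The data of [5] are $a=0.04253$, $b=0.01818$ and $C/\gamma=0.30$, so Theorem 4 applies. Take $\alpha=\pi/6$ and $0.2\le|I_j|\le5$ A, with any signs.

At $\theta=\pm0.1$ the magnetic torque is below $6\cdot10^{-4}$ N m, whereas $|g|>7\cdot10^{-3}$ N m. At angular distance $0.1$ on either side of a coil, that coil's torque exceeds $0.053$ N m in magnitude and has opposite signs on the two sides. At those points $|g|<0.045$ N m, and the other coil contributes less than $10^{-6}$ N m.

Each side therefore contains a barrier, and the fitted potential has exactly three wells. This includes all four current pairs $(\pm1,\pm1)$ A plotted in [5]. In particular, at $I_1=I_2=-1$ A the two models disagree: the charges model has two wells and the fitted model has three.

## 5 Concluding remarks

In the geometry of [5], no pair of currents creates more than three wells in the lower half of the swing. The number of wells depends on the magnitudes of the currents as well as on their signs. For equal and for opposite currents, Theorem 2 gives the complete sequence of shapes. These are also the instantaneous shapes swept by in-phase and antiphase sinusoidal currents of equal amplitude.

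For arrays, each coil adds at most one well in the fitted model under the stiffness condition of Theorem 4. The same holds in the charges model without stiffness, or with mirror symmetry and no coil above the pivot. In general, stiffness can double the number of equilibria per coil.

Two questions remain open. For unequal currents, $C>0$ and two-coil geometries outside (H), we have only the general bound of eleven equilibria per revolution. For $n$ coils, the exact maximum lies between $4n+1$ and $4n+3$. The dynamics under alternating currents is not treated here.
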